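\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fL}{\mathfrak{L}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}

\title{Odoni's Conjecture in Families and over Infinite Extensions}
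\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in every even degree, the monic polynomials in $\Z[x]$ with surjective arboreal Galois representation are Zariski dense in the moduli space of polynomials; in odd degree their closure has codimension at most one. In every degree other than $3$, we also show that over any number field a single trinomial can have surjective representation at a non-thin set of base points, and that Odoni's conjecture holds over every Galois extension of a number field whose group does not involve all finite $2$-groups. The results are unconditional.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, let $\varphi\in K[x]$ be monic of degree $d\ge2$, and let $t\in K$. Write $\varphi^n$ for the $n$th iterate. If all the polynomials $\varphi^n(x)-t$ are separable, then joining each point to its image makes
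\[T_\infty=\bigsqcup_{n\ge0}\varphi^{-n}(t)\]
a complete $d$-ary tree with root $t$. The Galois action on this tree is the arboreal representation $\Gal(\overline K/K)\to\Aut(T_\infty)$. We denote its image by $G_K(\varphi,t)$, or by $G_K(\varphi)$ when $t=0$. Conjugating $\varphi$ by a translation moves any base point to $0$.

Odoni proved that the generic monic polynomial has surjective representation. Hilbert's irreducibility theorem transfers this to specializations, but only for finitely many levels of the tree at a time. He proposed the following \cite[Conjecture 7.5]{Odoni}.

\begin{conj}[Odoni]\label{conj:Odoni}
If $K$ is a Hilbertian field of characteristic zero and $d\ge2$, then some monic $\varphi\in K[x]$ of degree $d$ has $G_K(\varphi)=\Aut(T_\infty)$.
\end{conj}

For $K=\Q$, the case $d=2$ is due to Odoni \cite{Odoni2}. Looper \cite{Looper} settled all prime degrees $p$, using the integer trinomials $x^p+kpx^{p-1}-kp$. With denominators allowed, Kadets \cite{Kadets} treated even $d\ge20$ over $\Q$, and Benedetto and Juul \cite{BJ} treated even $d$ over all number fields and odd $d$ over most. Specter \cite{Specter} treated all $d$ over every algebraic extension of $\Q$ unramified outside finitely many primes. For arbitrary Hilbertian fields the conjecture is false, by Dittmann and Kadets \cite{DK}. Many more quadratic examples are given in \cite{Stoll1,Stoll2,HJLMS}; see also the survey \cite{Jones}.

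Surjectivity is expected to be typical, but the examples in these works are very special. They lie in families with at most three parameters, whatever the degree, and their base points are preperiodic or critical. We remove each of these restrictions in turn. Let $\mathcal M_d$ be the moduli space of complex polynomials of degree $d$ up to affine conjugacy, an irreducible variety of dimension $d-1$.

\begin{thm}\label{thm:dense}
Let $d\ge2$, and let $E$ be an algebraic extension of $\Q$ unramified outside finitely many primes. Consider the monic $\varphi\in\Z[x]$ of degree $d$ with $G_E(\varphi)=\Aut(T_\infty)$. If $d$ is even, they are Zariski dense in $\mathcal M_d$. If $d$ is odd, their Zariski closure in $\mathcal M_d$ has codimension at most one.
\end{thm}

Next we fix the polynomial, which has the shape of Looper's trinomials, and move the base point. Recall that a subset of $K$ is \emph{thin} if, up to a finite set, it is covered by finitely many sets $\pi(C(K))$, where $C$ is a geometrically irreducible curve over $K$ and $\pi\colon C\to\mathbb P^1$ has degree at least $2$.

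\begin{thm}\label{thm:base}
Let $K$ be a number field, and let $d\ge2$, $d\ne3$. There are infinitely many $A\in K$ such that, for $\varphi(x)=x^d+Ax^{d-1}-A$, the set
\[\{t\in K: G_K(\varphi,t)=\Aut(T_\infty)\}\]
is not thin.
\end{thm}

Only finitely many of these $t$ can be preperiodic or critical. Theorem \ref{thm:base} is a form of Hilbert's theorem for the whole tower of iterates. For postcritically finite quadratic maps such a theorem is proved in \cite{BGJT}. There the generic group is much smaller, and one finite level controls the tower.

The same construction gives the conclusion of Conjecture \ref{conj:Odoni} over many fields in which infinitely many primes ramify. A finite group is \emph{involved} in a profinite group if it is a continuous quotient of a closed subgroup.

\begin{thm}\label{thm:infinite}
Let $E$ be a Galois extension of a number field $K$, and suppose that some finite $2$-group is not involved in $\Gal(E/K)$. Then for every $d\ge2$, $d\ne3$, there is a monic $\varphi\in E[x]$ of degree $d$ with $G_E(\varphi)=\Aut(T_\infty)$.
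\end{thm}

Some hypothesis on $2$-groups is needed, since the conclusion fails when $E$ has no quadratic extension.

\begin{cor}\label{cor:examples}
Let $K$ be a number field. The conclusion of Theorem \ref{thm:infinite} holds for:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $K^{\mathrm{ab}}$, and every Galois extension of $K$ of finite derived length;
\item the compositum of all extensions of $K$ of degree at most a given bound;
\item the field generated over $K$ by the torsion points of an abelian variety over $K$;
\item the compositum of all CM fields.
\end{enumerate}
\end{cor}

Two earlier arguments are especially close to ours. Kadets \cite{Kadets} gave a surjectivity criterion in even degree, which we extend to odd degree in Section \ref{sec:criterion}. He applied it to polynomials whose derivative is a linear factor times a square, and which send the base point to a fixed point, as in \cite{Odoni2,Looper}. In Section \ref{sec:dense} we replace the square by a norm from $\Q(i)$. This imposes no condition over $\mathbb C$, yet it still disposes of all but one critical orbit at the primes congruent to $3$ modulo $4$.

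For a wandering base point, the discriminants at different levels share prime factors that we cannot control. We therefore test a relation among them at its \emph{lowest} level, using primes modulo which the critical orbit falls onto a fixed point. Stoll \cite{Stoll2} uses this device for $x^2+a$ with base point $0$. In Section \ref{sec:reciprocity} we combine it with Hilbert reciprocity, which allows the base point to vary, even in an extension of the field of definition.

We do not prove the strongest expected statement, that the monic integer polynomials with surjective representation have density one. Zariski density in odd degree and the cubic cases of Theorems \ref{thm:base} and \ref{thm:infinite} are also not settled here. The remarks after the proofs of Theorems \ref{thm:dense} and \ref{thm:base} show where the arguments stop.

\section{Discriminants and Maximality}\label{sec:criterion}

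In this section $K$ is a number field, and all the $\varphi^n(x)-t$ are separable. Let $K_n$ be the splitting field of $\varphi^n(x)-t$, and let $W_n$ be the automorphism group of the tree truncated at level $n$. Thus
\[W_n\cong S_d^{\,d^{n-1}}\rtimes W_{n-1}\cong W_{n-1}^{\,d}\rtimes S_d.\]
Put $\kappa=(-1)^{d(d-1)/2}d^d$, and for $n\ge1$ define
\begin{equation}\label{eq:D}
D_n(X)=\kappa^{d^{n-1}}\prod_{\varphi'(b)=0}\bigl(\varphi^n(b)-X\bigr)\in K[X],
\end{equation}
where critical points are counted with multiplicity. Then
\begin{equation}\label{eq:norm}
D_1(\alpha)=\Disc(\varphi(x)-\alpha),\qquad \prod_{\alpha\in\varphi^{-k}(\beta)}D_n(\alpha)=D_{n+k}(\beta).
\end{equation}
Throughout the article, $S$ denotes a finite nonempty set of positive integers, and $D_S=\prod_{n\in S}D_n$. The first lemma is standard; compare \cite[\S2]{Kadets}.

\begin{lem}\label{lem:quadratic}
Every simple quotient of $W_n$ has order $2$. If $\Gal(K_n/K)=W_n$, then $K^*\cap K_n^{*2}$ is generated by $K^{*2}$ and $D_1(t),\dots,D_n(t)$.
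\end{lem}

\begin{proof}
Let $B=S_d^{\,d^{n-1}}$ be the kernel of $W_n\to W_{n-1}$. A surjection onto a simple group that is nontrivial on $B$ is surjective on $B$, hence on one of its normal factors $S_d$. The simple group then has order $2$. Since the factors are conjugate, a quadratic character of $W_n$ is either trivial on $B$ or is the product of the signs there. By \eqref{eq:norm}, the character of $\sqrt{D_n(t)}$ is of the second kind. Both statements follow by induction on $n$.
\end{proof}

\begin{cor}\label{cor:basechange}
Suppose $G_K(\varphi,t)=\Aut(T_\infty)$. If $E/K$ is Galois and no $D_S(t)$ is a square in $E$, then $G_E(\varphi,t)=\Aut(T_\infty)$.
\end{cor}

\begin{proof}
If the Galois extension $K_n\cap E$ of $K$ were nontrivial, it would contain some $\sqrt{D_S(t)}$ by Lemma \ref{lem:quadratic}.
\end{proof}

In odd degree our criterion requires primes of a special kind.

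\begin{definition*}
A prime $\fp\nmid d$ of $K$ is \textup{free} if $\varphi$ and $t$ are integral at $\fp$, and their reductions have the following property over the algebraic closure of the residue field. Whenever $\varphi^k(w)=t$ with $k\ge0$, the fiber $\varphi^{-1}(w)$ contains a point that is not of the form $\varphi^j(b)$ with $j\ge0$ and $\varphi'(b)=0$.
\end{definition*}

For even $d$ the next result is due to Kadets \cite{Kadets}, whose proof we follow except in the step that uses free primes.

\begin{prop}\label{prop:criterion}
Suppose that:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item every $\varphi^n(x)-t$ is irreducible over $K$, and for every vertex $\alpha$ the Galois group of $\varphi(x)-\alpha$ over $K(\alpha)$ contains $A_d$;
\item every $D_S(t)$ has odd valuation at some prime of $K$, which can be chosen free if $d$ is odd.
\end{enumerate}
Then $G_K(\varphi,t)=\Aut(T_\infty)$.
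\end{prop}

\begin{proof}
The norm of $D_1(\alpha)$ to $K$ is some $D_n(t)$, so the groups in (1) equal $S_d$. Assume inductively that $\Gal(K_{n-1}/K)=W_{n-1}$. Put $X=\varphi^{-(n-1)}(t)$, and let $M\subset\F_2^X$ be the space of relations among the elements $D_1(\gamma)$, $\gamma\in X$, modulo squares in $K_{n-1}$. It is stable under $W_{n-1}$. We claim that $M=0$.

For a vertex $\alpha$, let $1_\alpha$ be the indicator of the points of $X$ above $\alpha$. If $M\neq0$, let $k$ be the least level such that $M$ contains a nonzero combination of the $1_\alpha$ with $\alpha$ at level $k$. By (2) and Lemma \ref{lem:quadratic}, $D_n(t)$ is not a square in $K_{n-1}$, so $k\ge1$. By minimality, the combination has different coefficients at two children $\alpha,\alpha'$ of some vertex $\beta$. Adding its image under an interchange of the two subtrees gives $1_\alpha+1_{\alpha'}\in M$. By symmetry, $M$ contains the sum over any even number of children of $\beta$. If $d$ is even, then $1_\beta\in M$, contrary to the choice of $k$.

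So $d$ is odd and $1_\alpha+1_\beta\in M$. With $j=n-k$, this says that $D_j(\alpha)D_{j+1}(\beta)$ is a square in $K_{n-1}$. Let $H\subset W_{n-1}$ be the subgroup fixing every vertex above $\beta$. The stabilizers of $\beta$ and $\alpha$ are
\[W_j\times H\qquad\text{and}\qquad W_{j-1}\times\bigl(W_{j-1}^{\,d-1}\rtimes S_{d-1}\bigr)\times H.\]
A quadratic character of the middle factor has the form $((w_i),\sigma)\mapsto\operatorname{sgn}(\sigma)^c\prod_i\theta(w_i)$, so it extends to $W_j$. Hence every quadratic character of the stabilizer of $\alpha$ is the product of one that extends to the stabilizer of $\beta$ and one that factors through the first factor. That factor is the Galois group of $\varphi^{j-1}(x)-\alpha$ over $K(\alpha)$. Applying Lemma \ref{lem:quadratic} over $K(\alpha)$, we obtain a set $S$ with largest element $j$ such that
\begin{equation}\label{eq:relation}
D_S(\alpha)\in\mu\,K(\alpha)^{*2}\quad\text{for some }\mu\in K(\beta)^*.
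\end{equation}

Let $\fp$ be a free prime, and let $\fP$ be any prime of $K(\beta)$ above it. Modulo $\fP$, the polynomial $\varphi(x)-\beta$ has a root outside all the critical orbits. This root is simple, so it lifts to a root $\tilde\alpha$ in an unramified extension of $K(\beta)_\fP$. By \eqref{eq:D}, $D_S(\tilde\alpha)$ is a unit. As $\varphi(x)-\beta$ is irreducible over $K(\beta)$, we may substitute $\tilde\alpha$ for $\alpha$ in \eqref{eq:relation}. It follows that $v_\fP(\mu)$ is even. Taking norms in \eqref{eq:relation}, we find that
\[D_{S+k}(t)\in N_{K(\beta)/K}(\mu)^d\,K^{*2}\]
has even valuation at every free prime. This contradicts (2), so $M=0$.

Thus $\Gamma=\Gal(K_n/K_{n-1})\subset S_d^X$ maps onto $\{\pm1\}^X$ under the signs. Each coordinate projection of $\Gamma$ is normal in $S_d$, because $K_{n-1}/K(\gamma)$ is Galois. It contains an odd permutation, so it is $S_d$. Suppose $\Gamma$ maps onto $S_d^Y$ for some $Y\subset X$, and let $\gamma\in X\setminus Y$. The elements trivial on $Y$ project at $\gamma$ onto a normal subgroup of $S_d$. If this subgroup were proper, it would lie in $A_d$, and the sign at $\gamma$ would be a product of signs at points of $Y$. Hence $\Gamma$ maps onto $S_d^{Y\cup\{\gamma\}}$. We conclude that $\Gamma=S_d^X$, and so $\Gal(K_n/K)=W_n$.
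\end{proof}

\section{Odoni's Conjecture in the Moduli Space}\label{sec:dense}

Write $d=2r+2+\epsilon$ with $\epsilon\in\{0,1\}$. Let $V\cong\mathbb A^{2r+1}$ be the affine space over $\Q$ whose rational points are the pairs $(t,g)$, with $t\in\Q$ and $g\in\Q(i)[x]$ monic of degree $r$. Over a field containing $i$, the polynomial $g$ and its conjugate $\bar g$ become two independent monic polynomials. Set
\[
\omega(x)=(x-t)^\epsilon g(x)\bar g(x),\qquad a=\frac{\int_0^tx\,\omega(x)\,dx}{\int_0^t\omega(x)\,dx},\qquad \varphi(x)=d\int_0^x(y-a)\,\omega(y)\,dy.
\]
These are defined on the open set $V^\circ$ where the denominator of $a$ is nonzero. There $\varphi$ is monic of degree $d$, with $t\ne0$ and $\varphi(t)=\varphi(0)=0$.

The map $V^\circ(\mathbb C)\to\mathcal M_d$ has finite fibers. Indeed, a conjugacy class contains finitely many monic polynomials fixing $0$, the point $t$ is a root of $\varphi$, and $g,\bar g$ divide $\varphi'$. The image of a Zariski dense subset of $V^\circ$ therefore has closure of dimension $2r+1=d-1-\epsilon$.

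\begin{lem}\label{lem:Morse}
If $d$ is odd, then $\varphi$ has $d-1$ distinct critical values on a nonempty open subset of $V^\circ$.
\end{lem}

\begin{proof}
It suffices to find one complex point. Take a monic $f$ of degree $d$ with $d-1$ distinct critical values, and a critical point $t$. Then $f-f(t)$ has a root other than $t$. After translating the variable and adding a constant, we may assume $f(t)=f(0)=0$ and $t\ne0$. As $a$ runs over the other critical points, the polynomials $f'(x)/(x-a)$ form a basis of the polynomials of degree at most $d-2$ vanishing at $t$. Since $\int_0^t(x-t)\,dx\ne0$, one of them has nonzero integral from $0$ to $t$. Dividing it by $d$ gives an $\omega$ for which $\varphi=f$.
\end{proof}

Local arguments like the following appear in \cite{Kadets,BJ,Specter}.

\begin{lem}\label{lem:cycles}
Let $q>d$ be prime, let $t\in\Q$ have $v_q(t)=1$, and let $\varphi\in\Q[x]$ be monic and integral at $q$, with $\varphi(0)=0$. Suppose $\varphi\equiv x^eh(x)\pmod q$, where $e\ge2$ and $h\in\F_q[x]$ is separable with $h(0)\ne0$. Then every level has a vertex $\alpha$ such that the Galois group of $\varphi(x)-\alpha$ over $\Q(\alpha)$ contains an $e$-cycle.
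\end{lem}

\begin{proof}
Suppose the vertex $\alpha$ is a uniformizer of $\Q_q(\alpha)$, as $t$ is. By Hensel's lemma, $\varphi(x)-\alpha$ is an Eisenstein polynomial of degree $e$ times a lift of $h$. Inertia acts tamely. A generator permutes the roots of the first factor cyclically and fixes those of the second. A root of the first factor is again a uniformizer of the field it generates, so we can continue to the next level.
\end{proof}

Put $\mathcal E=\{2+\epsilon,d-1,d\}$ if $d\ge4$, and $\mathcal E=\{d\}$ otherwise. Fix distinct primes $q_e\equiv1\pmod{4\cdot d!}$ for $e\in\mathcal E$. Call $(t,g)\in V^\circ(\Q)$ \emph{admissible} if, for each $e\in\mathcal E$, the hypotheses of Lemma \ref{lem:cycles} hold at $q_e$ and $v_{q_e}(a)\ge1$. For odd $d$, we also require $\varphi$ to have $d-1$ distinct critical values.

\begin{lem}\label{lem:admissible}
The admissible points are Zariski dense in $V$, and they satisfy hypothesis \textup{(1)} of Proposition \ref{prop:criterion} over $\Q$.
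\end{lem}

\begin{proof}
The conditions at $q=q_e$ are open in $V^\circ(\Q_q)$. By weak approximation and Lemma \ref{lem:Morse}, density follows once they are satisfied by one $q$-adic point. Put $h_e=x^{d-e}-1$ for $e<d$, and $h_d=1$. Since $i\in\Q_q$ and $h_e$ splits over $\Q_q$, we may take $t=q$ and $g\bar g=x^{e-2-\epsilon}h_e$. Then
\[\int_0^q\omega(x)\,dx=q^{e-1}\int_0^1(y-1)^\epsilon y^{e-2-\epsilon}h_e(qy)\,dy.\]
Modulo $q$, the last integral is $\pm1/(e-1)$ if $\epsilon=0$, and $\pm1/((e-1)(e-2))$ if $\epsilon=1$. The numerator of $a$ lies in $q^e\Z_q$, so $a\in q\Z_q$. Hence $\varphi'\equiv dx^{e-1}h_e$. Thus $\varphi$ reduces to $x^e(x^{d-e}-d/e)$ if $e<d$, and to $x^d$ if $e=d$, as required.

At an admissible point, every $\varphi^n(x)-t$ is Eisenstein at $q_d$. So the vertices at each level are conjugate, and the groups in hypothesis (1) are transitive. This suffices for $d\le3$. For $d\ge4$ they contain a $(d-1)$-cycle, so they are doubly transitive. They also contain a transposition or a $3$-cycle, so they contain $A_d$ by Jordan's theorem \cite[Theorem 3.3A]{DM}.
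\end{proof}

We obtain hypothesis (2) by rescaling.

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix an admissible point $(t,g)$. For $\lambda\ne0$, the point $(\lambda t,\lambda^rg(x/\lambda))$ has polynomial $\varphi_\lambda(x)=\lambda^d\varphi(x/\lambda)$ and distinguished critical point $\lambda a$. We will find infinitely many integers $\lambda$ such that
\begin{equation}\label{eq:goal}
\varphi_\lambda\in\Z[x],\qquad\lambda t\in\Z,\qquad G_E(\varphi_\lambda,\lambda t)=\Aut(T_\infty).
\end{equation}
The Zariski closure of these points contains the point with $\lambda=1$. By Lemma \ref{lem:admissible}, the points so obtained from all admissible $(t,g)$ are dense in $V$. The polynomials $\varphi_\lambda(x+\lambda t)-\lambda t$ then prove the theorem.

Put $y_n=\varphi_\lambda^n(\lambda a)/(\lambda t)$ and $f(y)=\varphi(ty)/t^d$. Then $f$ is monic, and
\begin{equation}\label{eq:recursion}
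y_0=a/t,\qquad y_{n+1}=(\lambda t)^{d-1}f(y_n),\qquad y_1=\lambda^{d-1}\varphi(a)/t.
\end{equation}
Since $\omega$ does not change sign between $0$ and $t$, we have $0<y_0<1$. Moreover $f'(y)$ is $(y-y_0)(y-1)^\epsilon$ times a nonnegative polynomial. So $f(y_0)$ is negative for even $d$ and positive for odd $d$. If $\lambda t$ is large and positive, \eqref{eq:recursion} gives $y_n>1$ for all $n\ge2$, and also for $n=1$ when $d$ is odd.

Let $\Sigma$ be a finite set of primes containing the $q_e$, the divisors of $2d$, and the primes ramified in $E$. Enlarge it so that outside $\Sigma$, the polynomial $\varphi$ is integral, $t$ and $\varphi(a)$ are units, and for odd $d$ the critical values remain distinct after reduction. If $d$ is even, also fix a prime $p_1\notin\Sigma$ with $p_1\equiv-1\pmod{4(d-1)}$. Choose $\lambda\in\Z$ such that:
\begin{itemize}
\item $\lambda$ is prime to the $q_e$, and divisible by a high power of every other prime in $\Sigma$;
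\item $\lambda t$ is large and positive;
\item if $d$ is even, then $y_1\equiv1+p_1\pmod{p_1^2}$.
\end{itemize}
The last condition is solvable because $d-1$ is prime to $p_1(p_1-1)$. So there are infinitely many such $\lambda$. The rescaled point is admissible, and $\varphi_\lambda$ and $\lambda t$ are integral.

As $x(x-t)$ divides $\varphi$ over $\Z_{q_e}$, we have $v_{q_e}(\varphi(a))\ge2$. Hence $y_1$ is an integer divisible by $4$, by every prime in $\Sigma$, and by every prime dividing $\lambda$. Since $\varphi_\lambda\in x\Z[x]$, each $y_n$ with $n\ge1$ is a multiple of $y_1$. When $y_n>1$, the positive integer $y_n-1$ is thus congruent to $3$ modulo $4$. Together with the choice of $p_1$, this gives for every $n\ge1$ a prime $p_n$ with
\[p_n\equiv3\pmod4,\qquad v_{p_n}(y_n-1)\text{ odd},\qquad p_n\notin\Sigma,\qquad p_n\nmid\lambda.\]
The base point maps to the fixed point $0$, so $y_m\equiv0\pmod{p_n}$ for all $m>n$.

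For $\varphi_\lambda$, formula \eqref{eq:D} reads
\[D_m(\lambda t)=\pm\kappa^{d^{m-1}}(\lambda t)^{1+\epsilon}\,(y_m-1)\,\theta_m\bar\theta_m,\qquad\theta_m=\prod_{g(b)=0}\bigl(\varphi_\lambda^m(\lambda b)-\lambda t\bigr)\in\Q(i).\]
Here $\theta_m\ne0$, since $\varphi_\lambda^m(x)-\lambda t$ is irreducible. The prime $p_n$ is inert in $\Q(i)$, so $\theta_m\bar\theta_m$ has even valuation there. Therefore $D_S(\lambda t)$ has odd valuation at $p_n$ for $n=\min S$.

For odd $d$ we check that $p_n$ is free. Modulo $p_n$ the critical values are distinct, so every fiber has at least $d-1$ points. The base point is nonzero, hence not periodic. If $w$ is an iterated preimage of the base point, a forward orbit can therefore meet the fiber over $w$ at most once. The orbit of the base point itself, which is critical, misses that fiber. The other $d-2$ critical orbits cannot cover it.

Proposition \ref{prop:criterion} now gives surjectivity over $\Q$. The $p_n$ are unramified in the Galois closure of $E$, so no $D_S(\lambda t)$ is a square there. Corollary \ref{cor:basechange} gives surjectivity over that closure, and \eqref{eq:goal} follows.
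\end{proof}

\begin{rmk}
For odd $d$, the number of finite critical points is even. They cannot be split into conjugate pairs and one remaining point, and we lose a dimension by making a second one preperiodic.
\end{rmk}

\section{Reciprocity Along the Critical Orbit}\label{sec:reciprocity}

Throughout this section, $K$ is a number field, $A\in K^*$, and
\[\varphi(x)=x(x-A)^{d-1}.\]
Since $\varphi(x+A)-A=x^d+Ax^{d-1}-A$, it suffices to prove Theorem \ref{thm:base} for this $\varphi$. Its critical points are $a=A/d$, which is simple, and $A$, which has multiplicity $d-2$ and maps to the fixed point $0$. Put $y_n=\varphi^n(a)/A$ and $e_n=1-y_n$, so that
\begin{equation}\label{eq:y}
y_1=d^{-d}\bigl((1-d)A\bigr)^{d-1},\qquad y_{n+1}=A^{d-1}y_n(y_n-1)^{d-1}.
\end{equation}

We write $(x,y)_\fp$ for the quadratic Hilbert symbol, and use the following facts \cite[Chapter XIV]{SerreLF}. It is symmetric, bimultiplicative and nondegenerate modulo squares, and $(x,1-x)_\fp=1$. It is trivial if $\fp\nmid2$ is finite and both entries have even valuation. Its product over all places is $1$. Finally, if $F/K$ is finite, $x\in F^*$ and $y\in K_\fp^*$, then $(N_{F/K}x,y)_\fp=\prod_{\fP\mid\fp}(x,y)_\fP$.

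\begin{definition*}
Let $\Sigma$ be a finite set of places of $K$ containing the archimedean places, the divisors of $d(d-1)$, and the primes at which $A$ is not a unit. The pair $(A,\Sigma)$ is \textup{steady} if the $e_n$, $n\ge1$, are nonzero and lie in a single square class of $K_\fp$ for each $\fp\in\Sigma$.
\end{definition*}

Given a steady pair and $m\ge1$, let $\cP_m$ be the set of primes outside $\Sigma$ dividing $e_m$. By \eqref{eq:y},
\begin{equation}\label{eq:dead}
y_m\equiv1,\qquad y_n\equiv0,\qquad e_n\equiv1\pmod\fp\qquad(\fp\in\cP_m,\ n>m).
\end{equation}
In particular, the sets $\cP_m$ are disjoint. Define characters of $K^*$ by
\[\psi_m(x)=\prod_{\fp\in\cP_m}(x,e_m)_\fp,\qquad\chi(x)=\prod_{\fp\in\Sigma}(x,e_1)_\fp.\]

\begin{lem}\label{lem:reciprocity}
If $x\in K^*$ has even valuation at every prime outside $\Sigma\cup\cP_1\cup\dots\cup\cP_m$, then $\psi_m(x)=\chi(x)$.
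\end{lem}

\begin{proof}
Apply the product formula to $(x,e_m)$. The places in $\Sigma$ contribute $\chi(x)$. At the primes in $\cP_j$ with $j<m$, the element $e_m$ is a square by \eqref{eq:dead}. At the remaining primes outside $\cP_m$, both entries have even valuation.
\end{proof}

Now let $F/K$ be a finite extension, with norm $N$, and let $z\in F\setminus\{0,1\}$. We take as base point $t=A/(1-z)$. Formula \eqref{eq:D} becomes
\begin{equation}\label{eq:R}
D_n(t)=\kappa^{d^{n-1}}(-t)^{d-1}R_n,\qquad R_n=1-y_n(1-z)=e_n+y_nz.
\end{equation}
We write $R_S=\prod_{n\in S}R_n$.

\begin{lem}\label{lem:transitive}
Suppose $1-z$ has valuation $1$ at a prime of $F$ where $A$ is a unit, and at a prime where $A$ has negative valuation. Then every $\varphi^n(x)-t$ is irreducible over $F$, so every $R_n$ is nonzero. Moreover, for every vertex $\alpha$, the Galois group of $\varphi(x)-\alpha$ over $F(\alpha)$ is doubly transitive.
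\end{lem}

\begin{proof}
At the first prime, $\varphi$ is integral and $v(t)=-1$. The roots of $\varphi^n(x)-t$ have valuation $-d^{-n}$, which proves irreducibility. We may now assume $d\ge3$, and it suffices to treat one vertex at each level.

Work in the completion at the second prime. Suppose $\alpha=A\xi$ is a vertex lying in this completion, with $v(\xi)\ge-1$ and $v(\xi)\equiv-1\pmod{d-1}$. This holds for $\alpha=t$. The children of $\alpha$ are the points $Ay$ with $y(y-1)^{d-1}=\mu$, where $\mu=\xi A^{1-d}$. Here $v(\mu)>0$ and $v(\mu)\equiv-1\pmod{d-1}$. By Hensel's lemma, one root $y$ lies in the completion and has valuation $v(\mu)$; it supplies the vertex at the next level. The other $d-1$ roots have $v(y-1)=v(\mu)/(d-1)$, so they are conjugate over the completion. Thus the stabilizer of one child is transitive on the others.
\end{proof}

\begin{prop}\label{prop:wandering}
Let $d\ne3$, let $(A,\Sigma)$ be steady, and let $z$ be integral at the primes of $F$ not above $\Sigma$. Suppose that:
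\begin{enumerate}[label=\textup{(\arabic*)}]
\item $1-z$ has valuation $1$ at a prime of $F$ where $A$ has negative valuation;
\item for some $\fq\notin\Sigma$, the element $1-z$ vanishes at every prime above $\fq$, has valuation $1$ at one of them, and $v_\fq(N(1-z))$ is odd;
\item for every $m\ge1$, either $NR_m$ has odd valuation at a prime in $\cP_m$, or $m\ge2$ and $\psi_m(NR_m)=-1$.
\end{enumerate}
Then $G_F(\varphi,t)=\Aut(T_\infty)$, and every $ND_S(t)$ has odd valuation at some prime outside $\Sigma$.
\end{prop}

\begin{proof}
Lemma \ref{lem:transitive} applies by (1) and (2). We first show that $\rho=NR_S$ has odd valuation at some prime outside $\Sigma$. Suppose not, and let $m=\min S$. By \eqref{eq:dead} and \eqref{eq:R}, we have $NR_n\equiv1$ at the primes in $\cP_j$ whenever $j<n$. So $NR_m$ has even valuation throughout $\cP_m$, and (3) gives $m\ge2$ and
\[\psi_m(\rho)=\psi_m(NR_m)=-1,\qquad\psi_{m-1}(\rho)=1.\]
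But both values equal $\chi(\rho)$ by Lemma \ref{lem:reciprocity}, a contradiction.

If $d$ is odd or $|S|$ is even, then $ND_S(t)$ and $\rho$ have valuations of the same parity outside $\Sigma$. If $d$ is even and $|S|$ is odd, then $ND_S(t)$ has odd valuation at $\fq$, because $Nt$ does and $R_n\equiv1$ above $\fq$. This proves the last assertion.

Let $\fP$ be a prime of $F$, not above $\Sigma$, at which $R_S$ has odd valuation. Some $R_n$ vanishes modulo $\fP$, so $1-z$ and $t$ are units there. Hence $v_\fP(D_S(t))$ is odd. Modulo $\fP$, any iterated preimage $w$ of $t$ is nonzero. So $\varphi^{-1}(w)$ contains neither $A$ nor $0$, and the only possible multiple root of $\varphi(x)-w$ is a double root at $a$.

Take $S=\{n\}$ and a vertex $\alpha$ at level $n-1$. By \eqref{eq:norm}, $D_1(\alpha)$ has odd valuation at some prime of $F(\alpha)$ above $\fP$. The inertia group there acts nontrivially on the roots of $\varphi(x)-\alpha$, and it fixes the $d-2$ roots with simple reduction. It therefore contains a transposition, as in \cite[\S2]{Looper}. By double transitivity, the Galois group of $\varphi(x)-\alpha$ is $S_d$.

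To apply Proposition \ref{prop:criterion}, it remains to show that $\fP$ is free when $d\ge5$. The fiber $\varphi^{-1}(w)$ has at least $d-1$ points and misses the orbit of $A$. After the orbit of $a$ first visits this fiber, any further visit is to a periodic point. A fiber contains at most one periodic point, so the orbit of $a$ covers at most two of its points. Hence $\fP$ is free.
\end{proof}

To satisfy (3) we need $\chi$ to be nontrivial. A prime above $2$ achieves this over every number field.

\begin{lem}\label{lem:dyadic}
Let $\fL\mid2$ be a prime of $F$ with odd residue degree over the prime $\fl$ of $K$. There are a nonempty bounded open set $U\subset K_\fl^*$ and an element $\eta\in K_\fl^*$, not a square in $F_\fL$, such that $e_n\in\eta K_\fl^{*2}$ for all $A\in U$ and $n\ge1$.
\end{lem}

\begin{proof}
Let $\cO$ be the valuation ring of $K_\fl$, and take $A=-du/(d-1)$ with $u\in1+4\cO$. The elements $X_n=-Ae_n$ satisfy
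\[X_0=u,\qquad X_{n+1}=X_n^d-du\,\frac{X_n^{d-1}-1}{d-1}.\]
If $X_n=1+h$ with $h\in4\cO$, then
\[\frac{X_n^{d-1}-1}{d-1}=\sum_{j\ge1}\binom{d-2}{j-1}\frac{h^j}{j}\equiv h\pmod{8\cO},\]
so $X_{n+1}\equiv1+d(1-u)h\equiv1\pmod{8\cO}$. Thus $X_n$ is a square for all $n\ge1$, and $e_n$ lies in the square class of $d(d-1)u$.

The unramified quadratic extension of $K_\fl$ is $K_\fl(\sqrt{u_1})$ for some $u_1\in1+4\cO$, and it is not contained in $F_\fL$. So for some $u_0\in\{1,u_1\}$, the element $\eta=d(d-1)u_0$ is not a square in $F_\fL$. Now let $u$ range over $u_0(1+8\cO)$.
\end{proof}

\begin{prop}\label{prop:construction}
Suppose some prime of $F$ above $2$ has odd residue degree over $K$, and let $\Sigma_0$ be a finite set of primes of $K$. Then there are a steady pair $(A,\Sigma)$ with $\Sigma\supset\Sigma_0$ and an element $z\in F$, integral away from $\Sigma$, satisfying \textup{(1)--(3)} of Proposition \ref{prop:wandering}. Infinitely many values of $A$ occur.
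\end{prop}

\begin{proof}
Take $\fL,\fl,U,\eta$ from Lemma \ref{lem:dyadic}. Choose distinct primes $\fq,\fq_1,\fq_2\notin\Sigma_0$ of $K$, prime to $d(d-1)$, that split completely in $F(\sqrt{1-d},d^{1/(d-1)})$. By weak approximation, choose $z\in F$ such that:
\begin{itemize}
\item $(z,\eta)_\fL=-1$, and $z$ is a square at the other primes above $\fl$;
\item $v(z)=2$ at one prime above $\fq_1$, and $v(z)=0$ at the others;
\item $v(1-z)=1$ at every prime above $\fq_2$;
\item $v(1-z)=1$ at one prime above $\fq$, and $v(1-z)=2$ at the others.
\end{itemize}
Let $\Sigma_1$ consist of the archimedean places, $\Sigma_0$, the divisors of $d(d-1)$, and the primes below the zeros and poles of $z$, with $\fl$ and $\fq_1$ removed. It contains neither $\fq$ nor $\fq_2$. By strong approximation away from $\fq_2$, choose $A\in K\cap U$, integral outside $\{\fl,\fq_2\}$, such that:
\begin{itemize}
\item $A$ is a unit at $\fq$ and $\fq_1$, and $v_{\fq_1}(e_1)=1$;
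\item $A$ is very close to $0$ at every place in $\Sigma_1$.
\end{itemize}
The condition at $\fq_1$ can be met because $e_1$, as a polynomial in $A$, has a simple nonzero root modulo $\fq_1$. We can make $A$ arbitrarily small at the archimedean places. Hence there are infinitely many choices, and the product formula forces $v_{\fq_2}(A)<0$. Let $\Sigma$ consist of $\Sigma_1$, $\fl$, and the primes at which $A$ is not a unit. Then $\fq\notin\Sigma$ and $\fq_1\in\cP_1$, and (1) and (2) hold.

We check steadiness. At a place in $\Sigma\setminus\{\fl,\fq_2\}$, recursion \eqref{eq:y} keeps all the $y_n$, $n\ge1$, so close to $0$ that $e_n$ is a nonzero square. At $\fl$ we use Lemma \ref{lem:dyadic}. At $\fq_2$ all these $y_n$ have negative valuation. Writing $\sim$ for equality of square classes there, we get $e_n\sim-y_n$ and $y_{n+1}\sim A^{d-1}y_n^d$. For odd $d$ this gives $y_{n+1}\sim y_n$. For even $d$ it gives $y_{n+1}\sim A$, and also $y_1\sim(1-d)A\sim A$. So $(A,\Sigma)$ is steady.

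Only $\fl$ and $\fq_2$ contribute to $\chi$, and $Nz$ is a square at $\fq_2$. Hence $\chi(Nz)=(z,\eta)_\fL=-1$. For $m\ge2$, the element $z$ is a unit above $\cP_m$, and $R_m\equiv z$ there. Lemma \ref{lem:reciprocity} gives
\[\psi_m(NR_m)=\psi_m(Nz)=\chi(Nz)=-1.\]
Finally, $R_1=e_1+y_1z$ has valuation $1$ at one prime above $\fq_1$ and is a unit at the others. So $v_{\fq_1}(NR_1)=1$, and (3) holds.
\end{proof}

We now vary $z$ while keeping $A$ fixed.

\begin{proof}[Proof of Theorem \ref{thm:base}]
Carry out the preceding construction with $F=K$, and call the resulting element $z_0$. For $m\ge2$, it is a unit throughout $\cP_m$ and $\psi_m(z_0)=-1$. So $e_m$ has odd valuation at some prime in $\cP_m$. It follows that the elements
\[\delta_r=z_0(e_re_{r+1})^3,\qquad r=2,4,6,\dots,\]
lie in distinct square classes of $K$. Fix $r$, and let $z=\delta_rs^2$, where $s\in K^*$ is integral outside $\Sigma$.

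By steadiness, $e_re_{r+1}$ is a square at every place in $\Sigma$. In particular $\delta_r$ is a square at $\fq_2$. Choose also a prime $\fq'\notin\Sigma$ at which $\delta_r$ is the square of a unit. The requirements
\[v_{\fq_2}(1-\delta_rs^2)=v_{\fq'}(1-\delta_rs^2)=1\]
are nonempty open conditions on $s\in K_{\fq_2}$ and on $s\in\cO_{\fq'}$. By strong approximation, they hold on a set $\mathcal S_r=s_0+n_0\cO_K$ of elements integral outside $\Sigma$, with $n_0$ a positive integer. For $s\in\mathcal S_r$, conditions (1) and (2) of Proposition \ref{prop:wandering} hold. In particular the $R_m$ are nonzero. We verify (3).

For $m=1$ we have $v_{\fq_1}(z)\ge2$, so $v_{\fq_1}(R_1)=1$. For $m\in\{r,r+1\}$ and $\fp\in\cP_m$ we have $v_\fp(z)>v_\fp(e_m)$. Thus $v_\fp(R_m)=v_\fp(e_m)$, which is odd for some such $\fp$.

For any other $m$, the element $z$ has even valuation throughout $\cP_m$, and we may assume that $R_m$ does too. Let $\fp\in\cP_m$. Since $e_m/R_m+y_mz/R_m=1$ and $y_m$ is a square at $\fp$, we have
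\[1=(e_mR_m,zR_m)_\fp=(e_m,z)_\fp\,(e_m,R_m)_\fp.\]
Therefore $\psi_m(R_m)=\psi_m(z)=-\psi_m(e_re_{r+1})$. Now $\psi_m(e_re_{r+1})=1$: this follows from \eqref{eq:dead} if $m<r$, and from Lemma \ref{lem:reciprocity} if $m>r+1$. So (3) holds.

Consequently the set $\Omega$ of $z\in K\setminus\{1\}$ with $G_K(\varphi,A/(1-z))=\Aut(T_\infty)$ contains $\delta_rs^2$ for all $r$ and all $s\in\mathcal S_r$. Suppose $\Omega$ is thin, with associated covers $\pi_j\colon C_j\to\mathbb P^1$. The double covers $s\mapsto\delta_rs^2$ are pairwise nonisomorphic over $K$, so one of them is isomorphic to no $\pi_j$. It then factors through no $\pi_j$, so every component of the pullback of a $\pi_j$ has degree at least $2$ over the $s$-line. The components that are not geometrically irreducible have finitely many $K$-points. Hence $\mathcal S_r$ is thin. This contradicts Hilbert's irreducibility theorem, by which $\cO_K$ is not thin \cite[Chapter 3]{SerreTGT}. As $z\mapsto A/(1-z)$ is an automorphism of $\mathbb P^1$, the theorem follows.
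\end{proof}

\begin{rmk}
The hypothesis $d\ne3$ is used only in the last paragraph of the proof of Proposition \ref{prop:wandering}. A ramified fiber of a cubic has just two points, and the critical orbit may contain both.
\end{rmk}

\section{Application to Infinite Extensions}

Proposition \ref{prop:wandering} controls the norms of the discriminants, and this lets us pass to fields containing many square roots.

\begin{prop}\label{prop:norms}
Let $F/K$ be an extension of number fields in which some prime above $2$ has odd residue degree, and let $E/F$ be Galois. Suppose that $N_{F/K}(F^*\cap E^{*2})$ has finite image in $K^*/K^{*2}$. Then for every $d\ge2$, $d\ne3$, some monic $\varphi\in F[x]$ of degree $d$ has $G_E(\varphi)=\Aut(T_\infty)$.
\end{prop}

\begin{proof}
There is a finite set $\Sigma_0$ outside which all these norms have even valuation. Propositions \ref{prop:construction} and \ref{prop:wandering} give $\varphi$ and $t\in F$ with $G_F(\varphi,t)=\Aut(T_\infty)$, such that each $N_{F/K}D_S(t)$ has odd valuation somewhere outside $\Sigma_0$. So no $D_S(t)$ is a square in $E$. Apply Corollary \ref{cor:basechange}, and translate $t$ to $0$.
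\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $F\subset E$ be a finite Galois extension of $K$ whose group $\Gamma$ is a $2$-group, and in which the primes above $2$ split completely. For example, take $F=K$. If Proposition \ref{prop:norms} applies to $F$, we are done.

Otherwise, the norms from $F^*\cap E^{*2}$ occupy infinitely many square classes. The same holds for the finite index subgroup of elements that are squares at all primes above $2$. Only finitely many square classes of $K$ become trivial in $F$, so this subgroup contains an element $b$ whose norm is not a square in $F$.

The relations among the conjugates of $b$ in $F^*/F^{*2}$ form a submodule of $\F_2[\Gamma]$. Since $\Gamma$ is a $2$-group, every nonzero submodule contains a nonzero fixed vector, which must be $\sum_{\sigma\in\Gamma}\sigma$. By the choice of $b$, there are no relations. Hence
\[F'=F\bigl(\sqrt{\sigma b}:\sigma\in\Gamma\bigr)\subset E\]
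is Galois over $K$, with group the regular wreath product $(\Z/2\Z)\wr\Gamma$. The primes above $2$ still split completely in $F'$, so we may repeat the argument.

If the process never stopped, $\Gal(E/K)$ would have the quotients $\Gamma_0=1$ and $\Gamma_{i+1}=(\Z/2\Z)\wr\Gamma_i$ for all $i$. An extension of a group $Q$ by $\Z/2\Z$ embeds in $(\Z/2\Z)\wr Q$, by the Kaloujnine--Krasner theorem \cite[Theorem 2.6A]{DM}. By induction, every group of order $2^i$ embeds in $\Gamma_i$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
Finite $2$-groups have unbounded derived length and unbounded exponent, so Theorem \ref{thm:infinite} gives (1) and (2).

In (3), the Galois group is a closed subgroup of some $\prod_\ell\GL_n(\Z_\ell)$. A finite $2$-group involved in it is a quotient of a closed pro-$2$ subgroup $H$. For odd $\ell$, the image of $H$ in $\GL_n(\Z_\ell)$ is a finite $2$-group. It is monomial over $\overline\Q_\ell$, so its derived length is at most a constant $c=c(n)$. Hence the $c$th closed derived subgroup of $H$ embeds in $\GL_n(\Z_2)$, whose closed subgroups have boundedly many topological generators \cite[Chapter 5]{DDMS}. A large direct power of a finite $2$-group of derived length greater than $c$ is therefore not involved.

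In (4), we have $E=\Q^{\mathrm{tr}}(i)$, where $\Q^{\mathrm{tr}}$ is the field of totally real numbers. Take $K=\Q$ and $F=\Q(i)$. Since $\Gal(E/F)\cong\Gal(\Q^{\mathrm{tr}}/\Q)$, we have $F^*\cap E^{*2}\subset\Q^*F^{*2}$. The norms of these elements are squares, so Proposition \ref{prop:norms} applies.
\end{proof}

\end{document}
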